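# Crossing free boundary geodesics on Riemannian disks without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hass–Scott and Ko proved that a strictly convex Riemannian 2-disk contains two embedded free boundary geodesics. We prove that two such geodesics can be chosen to cross exactly once, with the expected Morse indices. We also replace strict convexity by the absence of embedded geodesic arcs that are orthogonal to the boundary at one end and tangent to it at the other. Under this hypothesis, every embedded free boundary geodesic is crossed exactly once by another, and one of index $m\ge2$ forces at least $2m-2$ in total. This count is sharp.

## 1. Introduction

Let $(D,g)$ be a smooth compact Riemannian 2-disk, with Gauss curvature $K$ and boundary geodesic curvature $\kappa$. A **chord** is an *embedded* geodesic arc whose interior lies in $\operatorname{int}D$ and which meets $\partial D$ orthogonally at both ends. Distinct chords are transverse and have no common endpoint. We write $L$ for length.

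The second variation of a chord with endpoints $a,b$ is
$$Q(u)=\int (u'^2-Ku^2)\,ds-\kappa(a)u(a)^2-\kappa(b)u(b)^2 .$$
Its eigenvalues $\lambda_1<\lambda_2<\cdots$ are simple. The condition $\operatorname{ind}\le i\le \operatorname{ind}+\operatorname{nul}$ is equivalent to $\lambda_i\le0\le\lambda_{i+1}$.

### Previous results

Extending work of Lusternik and Schnirelmann, Bos [Bo] found $n$ orthogonal geodesic arcs, possibly self-intersecting, in every convex Riemannian $n$-disk. He also gave a nonconvex plane disk with none.

For strictly convex 2-disks, Hass and Scott [HS] found two chords. Ko [Ko] proved this by free boundary curve shortening flow. He also obtained chords with $\operatorname{ind}\le i\le\operatorname{ind}+\operatorname{nul}$ for $i=1,2$, of different lengths when the metric is bumpy. Beach [Be] bounded the lengths of two chords in the convex case.

Without convexity, Giambò, Giannoni and Piccione [GGP1] found $n$ orthogonal geodesic arcs, provided that no geodesic arc is orthogonal to the boundary at one end and tangent at the other. Neither this result nor their work on concave boundaries [GGP2] gives embeddedness.

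None of these results shows that two of the geodesics intersect.

### New results

We assume only the following.

> **(H)** No *embedded* geodesic arc with interior in $\operatorname{int}D$ meets $\partial D$ orthogonally at one end and tangentially at the other.

Call $D$ **Zoll** if every boundary point is an endpoint of a chord and all chords have the same length.

**Theorem 1.** *If $D$ satisfies (H), it has chords $\gamma_1,\gamma_2$ such that*

1. *$\gamma_1$ and $\gamma_2$ meet in exactly one point;*
2. *$\operatorname{ind}\gamma_i\le i\le\operatorname{ind}\gamma_i+\operatorname{nul}\gamma_i$ for $i=1,2$;*
3. *$L(\gamma_1)<L(\gamma_2)$, unless $D$ is Zoll.*

**Theorem 2.** *Let $D$ satisfy (H), and let $\gamma$ be any chord, of index $m\ge0$.*

1. *Some chord meets $\gamma$ in exactly one point.*
2. *For each integer $j$ with $2\le j\le m-1$, at least two chords shorter than $\gamma$ meet $\gamma$ in exactly $j$ points.*

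*In particular, $D$ has at least $2m-2$ chords. This bound is attained for every $m\ge2$.*

No nondegeneracy is assumed. Theorem 1 contains the existence and index theorems of [Ko], with a weaker hypothesis and a stronger conclusion. To my knowledge, Theorem 1(1) and Theorem 2 are new even for strictly convex disks. Bos's example shows that (H) cannot be omitted from Theorem 1.

Hypothesis (H) holds in the following cases.

* **Disks with $\kappa\ge0$.** Along a geodesic near $\partial D$, the distance $\rho\geq 0$ to $\partial D$ satisfies $\rho''\le C\rho$. So $\rho(0)=\rho'(0)=0$ forces $\rho\equiv0$ for a short time.
* **Rotationally symmetric disks and their $C^2$-small perturbations.** Here every normal geodesic first returns to $\partial D$ transversally. The boundary may be strictly concave.
* **Smooth plane domains $C^1$-close to a round disk.** Normal lines pass near the centre and tangent lines do not. Here $\kappa$ can take arbitrarily negative values.

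### Method and credit

We modify the metric in a collar, double the disk, and use curve shortening for closed curves. An arc crossing a given chord once can lose the crossing only at one of the two ends of the chord. We find the second chord in the threshold set between these two behaviours.

Collar modifications are a classical device in this problem; see [Be]. The use of curve shortening to force closed geodesics with prescribed intersections is due to Angenent [A3], and Theorem 2(2) is a free boundary counterpart of his satellite theorem. Alves and Mazzucchelli [AM] showed that two disjoint simple closed geodesics on a sphere force a third meeting both. That threshold sets are unordered is an idea from monotone dynamics [Hi]. Section 7 adapts the $y$-map of Brunovský and Fiedler [BF].

## 2. Reduction to a product collar

Let $\rho$ be the distance to $\partial D$. Choose $\rho_0>0$ so that $g=d\rho^2+f(\rho,s)^2ds^2$ in Fermi coordinates on $\{\rho\le2\rho_0\}$. Fix a smooth function $\chi$ on $[0,\infty)$ with $0\le\chi(r)\le r$, $\chi=0$ near $0$, and $\chi(r)=r$ for $r\ge1$. For $0<\delta<\rho_0$, define $g_\delta$ by replacing $f$ with $f(\delta\chi(\rho/\delta),s)$.

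The metric $g_\delta$ is a product near $\partial D$ and equals $g$ on $\{\rho\ge\delta\}$. These metrics are uniformly bounded in $C^1$ and converge uniformly to $g$. For all of them, the $\rho$-lines are unit speed geodesics orthogonal to $\partial D$.

**Lemma 3.** *Assume (H) and fix $\Lambda>0$. For all small $\delta$, the metrics $g$ and $g_\delta$ have the same chords of length at most $\Lambda$, with the same lengths, indices and nullities.*

*Proof.* A chord of either metric begins and ends with a $\rho$-segment of length $\rho_0$. Call the remaining part its core. To identify the chords and their lengths, it suffices to show that the cores lie in $\{\rho>\delta\}$.

Suppose not. Then there are $\delta_n\to0$ and unit speed chords $\sigma_n:[0,\ell_n]\to D$ of $g$ or $g_{\delta_n}$, with $\ell_n\le\Lambda$, having a first time $t_n\in[\rho_0,\ell_n-\rho_0]$ at which $\rho=\delta_n$. The geodesic equation bounds $\sigma_n$ in $C^2$. Along a subsequence, $\sigma_n$ converges in $C^1$ to some $\sigma:[0,\ell]\to D$, and $t_n\to t_*\le\ell-\rho_0$.

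Each $\sigma_n|_{[0,t_n]}$ is a $g$-geodesic, hence so is $\sigma|_{[0,t_*]}$. Let $t_1\le t_*$ be the first positive time at which $\sigma$ meets $\partial D$. The $C^1$ function $\rho\circ\sigma$ has an interior minimum at $t_1$, so $\sigma$ is tangent to $\partial D$ there.

We check that $\sigma|_{[0,t_1]}$ is embedded.

* A transverse interior self-intersection would persist for $\sigma_n$.
* Suppose there is a self-tangency at times $0<t<t'<t_1$. Equal velocities give $\sigma(t'-t)=\sigma(0)$, contrary to the choice of $t_1$. Opposite velocities give zero velocity at $(t+t')/2$.
* If $\sigma(t_1)=\sigma(0)$, then at time $t_1$ the curve $\sigma$ is transverse to the $\rho$-line through $\sigma(0)$. So $\sigma_n$ meets its own initial $\rho$-segment at a time near $t_1$, which is impossible.

This contradicts (H).

For the index, note that along an end segment $K=-f_{\rho\rho}/f$, and $\kappa=-f_\rho/f$ at $\rho=0$. Hence
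$$\int_0^{\rho_0}(u'^2-Ku^2)\,d\rho-\kappa u(0)^2=\int_0^{\rho_0}f^2\big((u/f)'\big)^2d\rho+\Big(\frac{f_\rho}{f}u^2\Big)\Big|_{\rho=\rho_0}.$$
Thus $Q$ is the direct sum of a form in $u|_{\rm core}$ and two positive definite forms in $(u/f)'$. The same holds for $g_\delta$, with the same form on the core. ∎

**In Sections 3–5 the metric is $g_\delta$, for a fixed $\delta$.** It extends smoothly to the double $S$ of $D$, and the reflection of $S$ is an isometry. The smooth structure of $S$ uses the signed coordinate $\rho$ and does not depend on $\delta$.

## 3. Tools

An **arc** is a properly embedded arc in $D$ whose double is a smooth closed curve in $S$. Arcs meet $\partial D$ orthogonally. They carry the $C^\infty$ topology of their unparametrized doubles. A **marked arc** is an arc with a chosen endpoint.

Two arcs are **transverse** if their doubles are. In particular, *a common endpoint is a tangency*. For transverse arcs, $z(\alpha,\beta)$ denotes the number of intersection points in $D$. It is locally constant in the $C^1$ topology.

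### Curve shortening

We evolve an arc $\alpha$ by the curve shortening flow of its double. By uniqueness, the flow preserves the reflection symmetry. We use three known facts.

**(F1)** ([Gr]; [DMMS, Theorem 2.1].) There is a unique maximal solution $\alpha_t$, $0\le t<T(\alpha)$, and it remains embedded. The set $\{(\alpha,t):t<T(\alpha)\}$ is open, and the flow is continuous on it.

**(F2)** ([Gr].) If $T=\infty$, the curvature $k$ tends to zero in $C^\infty$. If $T<\infty$, the double shrinks to a point and its length tends to zero. In that case the point is round: the curves, rescaled about the point, converge smoothly to a circle centred there [Zh]. Roundness is used only in Section 7.

**(F3)** ([A1]; [A2, §1].) For two distinct solutions, the positive times of tangency are discrete. The number $z(\alpha_t,\beta_t)$ drops strictly across each such time. If the doubles are tangent at $p$ at time $t_0>0$, then each neighbourhood of $p$ contains at least two of their intersection points for all $t<t_0$ close to $t_0$. The corresponding statements hold for the zeros of a nonzero solution of a linear parabolic equation on a circle.

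We also use the strong maximum principle: if $\alpha\ne\beta$ and $\alpha$ lies in the closure of one side of $\beta$, then $\alpha_t$ and $\beta_t$ are disjoint for $t>0$.

A **small ball** is an open geodesic ball in $S$, centred on $\partial D$, of radius at most $r_0$. We fix $r_0$ below the injectivity radius, so small that two such balls cannot cover $S$ and that the squared distance $d^2$ to the centre satisfies $\operatorname{Hess}d^2\ge g_\delta$. Then $(\partial_t-\partial_s^2)d^2\le-1$ along the flow. So a flow that enters a small ball stays there and has $T<\infty$.

Let $B(\alpha)=\int k^2ds$, integrated over the double.

**Lemma 4.** *A sequence of arcs with bounded length and $B\to0$ subconverges in $C^1$ to a chord. The convergence is smooth if $k\to0$ in $C^\infty$.*

*Proof.* Sufficiently short closed curves have $\int|k|\ge1$, so the lengths are bounded below. With constant speed, the doubles are bounded in $H^2$ and subconverge in $C^1$ to a closed geodesic. This geodesic has no transverse self-intersection, so it covers a simple closed geodesic.

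That geodesic is two-sided, so the sheets of an embedded curve $C^1$-close to the cover are ordered by height. Connectedness forces the cover to have degree one. The limit is symmetric and crosses $\partial D$ orthogonally, so it is the double of a chord. Bounds on the derivatives of $k$ give smooth convergence. ∎

Consequently, chords of bounded length form a compact set. Moreover, if $T(\alpha)=\infty$ and $t_n\to\infty$, then $\alpha_{t_n}$ subconverges smoothly to a chord of length at most $L(\alpha)$. We call it a **limit chord** of $\alpha$.

**Lemma 5.** *For each $\ell>0$ there are $C,\varepsilon>0$ with the following property. If $L(\alpha_t)\ge\ell$ and $B(\alpha)+L(\alpha)-L(\alpha_t)\le\varepsilon$, then*
$$B(\alpha_t)\le B(\alpha)+C\big(L(\alpha)-L(\alpha_t)\big).$$

*Proof.* From $k_t=k_{ss}+k^3+Kk$ we obtain
$$B'=-2\int k_s^2+\int k^4+2\int Kk^2 .$$
Since $\max k^2\le B/\ell+2B^{1/2}\|k_s\|_{L^2}$, we have $\int k^4\le B^2/\ell+B^3+\int k_s^2$. Also $L'=-B/2$. Therefore $B'\le-CL'$ as long as $B\le1$. Integrating gives the estimate, and for small $\varepsilon$ the estimate itself keeps $B<1$. ∎

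### Graphs over a chord

Near a doubled chord $\sigma$, write the metric as $G(s,w)^2ds^2+dw^2$, where $G=1-\frac12Kw^2+O(w^3)$. Nearby arcs are graphs $\sigma^u$ of reflection-invariant functions $u$. Their length satisfies
$$L(\sigma^u)=L(\sigma)+\tfrac12Q(u)+O\big(\|u\|_{C^1}\|u\|_{H^1}^2\big).\tag{1}$$
The flow equation is
$$u_t=\frac{u_{ss}}{G^2+u_s^2}-\frac{u_s(G_s+G_wu_s)}{G(G^2+u_s^2)}-\frac{G_w}{G}
=-\mathcal Lu+c_0u+c_1u_s+c_2u_{ss}.\tag{2}$$
Here $\mathcal L=-\partial_s^2-K$, and the $c_i$ are smooth functions of $(s,u,u_s)$ that vanish when $u=u_s=0$.

Let $\varphi_1>0,\varphi_2,\dots$ be orthonormal Neumann eigenfunctions of $\mathcal L$ on $\sigma$. By Sturm's theorems [BH], $\varphi_i$ has $i-1$ zeros, and a nonzero combination of $\varphi_1,\dots,\varphi_{j+1}$ has at most $j$ zeros.

The Wronskian $\varphi_1\varphi_2'-\varphi_2\varphi_1'$ vanishes at both ends. Its derivative $(\lambda_1-\lambda_2)\varphi_1\varphi_2$ has exactly one zero. Hence
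$$(\varphi_2/\varphi_1)'\ne0\quad\text{in the interior of }\sigma.\tag{3}$$

**Lemma 6 (stability).** *Let $\sigma$ be a chord and $\alpha=\sigma^{u_0}$. Assume either*

*(i) $\lambda_1(\sigma)>0$, or*

*(ii) $\lambda_2(\sigma)>0$ and $\alpha_t$ meets $\sigma$ for all $t<T(\alpha)$.*

*If $\|u_0\|_{H^2}$ is small enough, then $T(\alpha)=\infty$ and $\alpha_t=\sigma^{u(t)}$ with $\|u(t)\|_{C^1}\le C\|u_0\|_{H^2}$ for all $t$. The constants depend only on $\sigma$ and the metric.*

*Proof.* Fix a small $\eta>0$, and work on an initial time interval on which $\|u\|_{C^1}\le\eta$.

In case (i), put $v=u$. In case (ii), write $u=c\varphi_1+v$ with $v\perp\varphi_1$. Then $u$ has a zero, so $|c|\le C\|v\|_{C^0}\le C\|v\|_{H^1}$. In both cases $\mathcal L$ is positive definite on the subspace containing $v$. Therefore
$$\|u\|_{H^1}^2\le C\langle\mathcal Lv,v\rangle,\qquad \|u\|_{H^2}\le C\|\mathcal Lv\|_{L^2}.$$
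By (2), for small $\eta$,
$$\tfrac12\tfrac{d}{dt}\langle\mathcal Lv,v\rangle=\langle\mathcal Lv,u_t\rangle\le-(1-C\eta)\|\mathcal Lv\|_{L^2}^2\le0.$$

Thus $\|u(t)\|_{H^1}\le C\|u_0\|_{H^1}$, and (1) gives $L(\alpha)-L(\alpha_t)\le C\|u_0\|_{H^1}^2$. Lemma 5 then gives $B(\alpha_t)\le C\|u_0\|_{H^2}^2$. Since $|u_{ss}|\le C(|k|+|u|+|u_s|)$, we conclude that
$$\|u(t)\|_{C^1}\le C\|u(t)\|_{H^2}\le C'\|u_0\|_{H^2}.$$
For small $u_0$ this is less than $\eta/2$, so the estimate continues for all $t<T(\alpha)$. By (F2), $T(\alpha)=\infty$. ∎

### A planar lemma

**Lemma 7.** *Let $\Omega$ be a closed 2-disk whose boundary is divided into closed intervals $J_1,J_2$ by two points $p,p'$. Let $U$ be open in $\Omega$, with $p\in U$ and $p'\notin\overline U$, and let $F$ be its frontier in $\Omega$. Suppose $F=F_1\cup F_2$, where each $F_i$ is closed and $F\cap J_i\subset F_i$. Then $F_1\cap F_2\neq\emptyset$.*

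*Proof.* Let $h_1=-d(\cdot,F)$ on $U$ and $h_1=d(\cdot,F)$ elsewhere. Let
$$h_2=d(\cdot,J_1\cup F_1)-d(\cdot,J_2\cup F_2).$$
If $F_1\cap F_2=\emptyset$, the continuous map $h=(h_1,h_2)$ has no zero on $\Omega$. However, it sends $p$ and $p'$ to the negative and positive horizontal half-axes, $J_1$ to the closed lower half-plane, and $J_2$ to the closed upper half-plane. So $h|_{\partial\Omega}$ has winding number $\pm1$, a contradiction. ∎

## 4. A first chord

**Lemma 8.** *There is $\Lambda_0$, independent of $\delta$, such that some chord has $L\le\Lambda_0$ and $\lambda_1\le0$.*

*Proof.* Consider arcs with a chosen side. Let $U$ consist of those for which, at some time, the evolved arc and its chosen side lie in a small ball. Define $U'$ in the same way using the other side. These sets are open and disjoint, and membership in either is constant along a flow line. By (F2), their union is the set of arcs with $T<\infty$. Hence the frontier of $U$ consists of arcs with $T=\infty$. It is closed, and it is forward invariant by (F1).

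Identify $S$ equivariantly with a round sphere. A family of parallel circles orthogonal to the equator $\partial D$ gives a path of arcs from $U$ to $U'$. Their lengths are bounded by some $\Lambda_0$ independent of $\delta$. The path meets the frontier of $U$. Taking a limit chord, we find a chord of length at most $\Lambda_0$ in this frontier. It is a limit of arcs with $T<\infty$, so Lemma 6(i) gives $\lambda_1\le0$. ∎

## 5. Arcs that cross a given chord once

Fix any chord $\gamma$, with endpoints $a,b$. Let $I,I'$ be the components of $\partial D\setminus\{a,b\}$. Order both $\gamma$ and $\overline I$ from $a$ to $b$.

Let $X$ be the open set of arcs $\alpha$ transverse to $\gamma$ with $z(\alpha,\gamma)=1$. Such an arc has one endpoint $e(\alpha)$ in $I$ and the other in $I'$. We regard it as marked at $e(\alpha)$. Let $q(\alpha)$ be its crossing point with $\gamma$, and put
$$\tau(\alpha)=\sup\{t<T(\alpha):\alpha_s\in X\text{ for all }s\le t\}.$$
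Let $A_a$ be the set of $\alpha\in X$ such that $\tau(\alpha)<\infty$ and $q(\alpha_t)\to a$ as $t\uparrow\tau(\alpha)$. Define $A_b$ likewise.

**Lemma 9.** *The sets $A_a,A_b$ are open and disjoint, and their union is $\{\tau<\infty\}$. An arc of $X$ belongs to $A_a$ if it lies in a sufficiently small ball about $a$, or if it is sufficiently close to a given arc that meets $\gamma$ only at $a$. The same holds for $b$.*

*Proof.* Let $\alpha\in X$ have $\tau=\tau(\alpha)<\infty$. If $\tau=T(\alpha)$, the arc shrinks to a point of $\gamma\cap\partial D=\{a,b\}$.

If $\tau<T(\alpha)$, the doubles of $\alpha_\tau$ and $\gamma$ are tangent at some point $p$. Before time $\tau$ they have exactly two intersection points, which are mirror images. By (F3), both converge to $p$. So $p\in\{a,b\}$. There is no other intersection at time $\tau$, since it too would be a limit of earlier intersections. After time $\tau$ the arc is disjoint from $\gamma$. This proves the assertion about the union.

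Fix a small ball $O$ about $a$ whose closure misses $b$. Consider the following open condition on an arc $\alpha$: for some $t_1<T(\alpha)$, the arcs $\alpha_t$ with $0\le t\le t_1$ miss $b$, and $\alpha_{t_1}$ either lies in $O$ or is disjoint from $\gamma$.

An arc of $X$ satisfying this condition has $\tau<\infty$, and its crossing point stays away from $b$. So it lies in $A_a$. On the other hand, the condition holds for all arcs in $A_a$, by the description above. It also holds for arcs in $O$ and, by the maximum principle, for arcs meeting $\gamma$ only at $a$. The remaining assertions follow. ∎

**Lemma 10.** *Let $\alpha,\beta\in X$ be disjoint, with $q(\alpha)<q(\beta)$. If $\beta\in\overline{A_a}$, then $\alpha\in A_a$.*

*Proof.* After perturbing $\beta$, we may assume $\beta\in A_a$. The flows stay disjoint, so $q(\alpha_t)<q(\beta_t)$ for $t<\tau_*:=\min(\tau(\alpha),\tau(\beta))<\infty$.

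If $\tau_*=\tau(\beta)$, then $q(\alpha_t)\to a$ as $t\uparrow\tau_*$, so $\alpha\in A_a$. Otherwise $\tau(\alpha)<\tau(\beta)$ and $q(\alpha_t)$ stays away from $b$. Lemma 9 again gives $\alpha\in A_a$. ∎

Define the **threshold set** $E$ to be the frontier of $A_a$ in $X$.

**Lemma 11.**

1. *Every $\alpha\in E$ has $\tau(\alpha)=\infty$, and $\alpha_t\in E$ for all $t$.*
2. *Every chord in $\overline E$ other than $\gamma$ lies in $E$. Every chord in $E$ has $\lambda_1\le0$.*
3. *Any two arcs in $E$ intersect.*
4. *If $\alpha,\beta\in E$ are transverse, $z(\alpha,\beta)=1$ and $e(\alpha)<e(\beta)$, then $e(\alpha_t)<e(\beta_t)$ for all $t$.*

*Proof.* (1) The set $E$ misses the open sets $A_a$ and $A_b$, so $\tau=\infty$ on $E$. Approximate $\alpha$ by arcs in $A_a$. For fixed $t$, these eventually have $\tau>t$, and their evolutions at time $t$ lie in $A_a$. So $\alpha_t\in\overline{A_a}\setminus A_a$.

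(2) A chord other than $\gamma$ is transverse to $\gamma$. If it lies in $\overline E$, it therefore lies in $X$, hence in $E$. If it had $\lambda_1>0$, Lemma 6(i) would keep all nearby flows in $X$ forever. This is impossible at a point of $\overline{A_a}$.

(3) This follows from Lemma 10.

(4) A common endpoint is a tangency. By (F3) the arcs would be disjoint afterwards, contrary to (1) and (3). ∎

Choose an equivariant diffeomorphism from $S$ to the round sphere that takes $\partial D$ to the equator and the double of $\gamma$ to a great circle through the poles. To obtain one, straighten $\gamma$ by a diffeomorphism from $D$ to a hemisphere that has product form in a collar, and double it.

For $x\in\overline I$ and $y\in\overline{I'}$ with $x\ne y$, let $\alpha_{x,y}$ be the arc corresponding to the circle through $x$ and $y$ orthogonal to the equator. Mark it at $x$. This continuous family has the following properties.

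* If $(x,y)\in I\times I'$, then $\alpha_{x,y}\in X$.
* If exactly one of $x,y$ lies in $\{a,b\}$, then $\alpha_{x,y}$ meets $\gamma$ only at that point.
* The arcs $\alpha_{a,b}$ and $\alpha_{b,a}$ are $\gamma$ marked at $a$ and at $b$. We call them $\gamma_a$ and $\gamma_b$.
* As $(x,y)$ tends to $(a,a)$ or $(b,b)$, the arc shrinks to $a$ or $b$.

Let $\Lambda$ bound the lengths in this family. If the curve $\gamma$ is fixed, $\Lambda$ can be chosen independently of $\delta$.

**Proposition 12.** *At least one of the following holds.*

*(a) Every point of $I$ is an endpoint of a chord in $X$ of length at most $\Lambda$.*

*(b) Some chord $\sigma\in X$ has $L(\sigma)<L(\gamma)$ and $\lambda_1(\sigma)\le0$.*

*(c) Some chord $\sigma\in X$ has $L(\gamma)<L(\sigma)\le\Lambda$ and $\lambda_2(\sigma)\le0\le\lambda_3(\sigma)$.*

*Moreover, (b) holds if $\lambda_2(\gamma)<0$.*

*Proof.* If $E$ contains an arc shorter than $\gamma$, then by Lemma 11 any limit chord of that arc satisfies (b).

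Suppose $\lambda_2(\gamma)<0$. Consider the graphs over $\gamma$ of $\varepsilon(\varphi_2-c\varphi_1)$, where $c$ ranges over the interval of values of $\varphi_2/\varphi_1$. For small $\varepsilon$, they are all shorter than $\gamma$ by (1). By (3), they lie in $X$ for interior values of $c$, while the two extreme graphs meet $\gamma$ only at $a$ and only at $b$. By Lemma 9, the family meets both $A_a$ and $A_b$, hence also $E$. This proves the last assertion.

Now assume that (a) and (b) fail. Then
$$L\ge L(\gamma)\quad\text{on }E,\tag{4}$$
and some $x_0\in I$ is not an endpoint of any chord in $X$ of length at most $\Lambda$. We prove (c).

Work in the space of marked arcs, and write $e$ for the marked endpoint. Set
$$E_*=\{\alpha\in E:L(\alpha)\le\Lambda\}\cup\{\gamma_a,\gamma_b\}.$$
This set is forward invariant and contains every marked chord in its closure. No chord in $E_*$ has $e=x_0$. Taking limit chords, we see that each $\alpha\in E_*$ has $e(\alpha_t)\ne x_0$ for all large $t$. So $E_*$ is the disjoint union of
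$$W_a=\{\alpha\in E_*: e(\alpha_t)<x_0\text{ for large }t\},\qquad W_b=\{\alpha\in E_*: e(\alpha_t)>x_0\text{ for large }t\}.$$
Clearly $\gamma_a\in W_a$ and $\gamma_b\in W_b$. Define
$$\Sigma=E_*\cap\overline{W_a}\cap\overline{W_b}.$$
By (F1), $\Sigma$ is forward invariant. It also contains every marked chord in its closure.

**Step 1: $\Sigma$ has a shortest element, which is a chord.** In the square $\Omega=\overline I\times\overline{I'}$, let
$$U=\{(x,y)\in I\times I':\alpha_{x,y}\in A_a\}\cup(\{a\}\times I')\cup(I\times\{a\})\cup\{(a,a)\}.$$
By Lemma 9, $U$ is open in $\Omega$. So is the corresponding set for $b$, and the two sets are disjoint. Hence the frontier $F$ of $U$ can meet $\partial\Omega$ only at $(a,b)$ and $(b,a)$, and every arc parametrized by $F$ lies in $E_*$.

Apply Lemma 7 with $p=(a,a)$ and $p'=(b,b)$. Take $F_1$ and $F_2$ to be the parts of $F$ whose arcs lie in $\overline{W_a}$ and $\overline{W_b}$ respectively. We obtain $\Sigma\ne\emptyset$.

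Every element of $\Sigma$ has a limit chord in $\Sigma$ of no greater length, and the chords in $\Sigma$ form a compact set. Hence some chord $\sigma\in\Sigma$ minimizes $L$ on all of $\Sigma$.

We have $e(\sigma)\ne x_0$, and $\sigma$ lies in the closures of both $W_a$ and $W_b$. So there are arcs $\alpha^n\in E_*$ and times $t_n$ with
$$\alpha^n\to\sigma,\qquad e(\alpha^n_{t_n})=x_0.\tag{5}$$

**Step 2: $L(\sigma)>L(\gamma)$.** Otherwise (4) gives $L(\alpha^n)-L(\alpha^n_{t_n})\to0$. Since $B(\alpha^n)\to0$, Lemma 5 gives $B(\alpha^n_{t_n})\to0$. By Lemma 4, the arcs $\alpha^n_{t_n}\in X$ subconverge in $C^1$ to a chord with endpoint $x_0$ and length at most $\Lambda$. This chord is not $\gamma$, so it is transverse to $\gamma$ and belongs to $X$. This contradicts the choice of $x_0$. In particular, $\sigma\in E$.

**Step 3: $\lambda_2(\sigma)\le0$.** By Lemma 11, the flows in (5) meet $\sigma$ at all times. If $\lambda_2(\sigma)>0$, Lemma 6(ii) gives $e(\alpha^n_{t_n})\to e(\sigma)$, contradicting (5).

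**Step 4: $\lambda_3(\sigma)\ge0$.** Suppose $\lambda_3(\sigma)<0$. From now on $\varphi_i$ denotes the eigenfunctions of $\sigma$. Choose the normal of $\sigma$ pointing to the side containing $a$, and choose $\varphi_2$ positive at $e(\sigma)$. Let
$$\Omega=\{r_1\varphi_1+r_2\varphi_2+r_3\varphi_3:\ r_1^2+r_2^2+r_3^2=\varepsilon^2,\ r_3\ge0\}.$$
For small $\varepsilon$, every $\sigma^u$ with $u\in\Omega$ lies in $X$ and is shorter than $\sigma$.

Let $U=\{u\in\Omega:\sigma^u\in A_a\}$, with frontier $F$. Lemma 10 and $\sigma\in\overline{A_a}$ give $\varepsilon\varphi_1\in U$. Lemma 10 and $\sigma\notin A_a$ give $-\varepsilon\varphi_1\notin\overline U$. For $u\in F$ we have $\sigma^u\in E_*$.

Consider $u=r_1\varphi_1+r_2\varphi_2\in F\cap\partial\Omega$. The function $u$ must change sign. Otherwise its graph would immediately become disjoint from $\sigma$, contrary to Lemma 11. By (3), it follows that $r_2\ne0$, that $\sigma^u$ crosses $\sigma$ transversally exactly once, and that $u$ has the sign of $r_2$ at $e(\sigma)$.

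If $r_2>0$, then $e(\sigma^u)<e(\sigma)$. Choose $\beta\in W_a$ so close to $\sigma$ that $\beta\in E$, $z(\sigma^u,\beta)=1$ and $e(\sigma^u)<e(\beta)$. Lemma 11(4) shows that $\sigma^u\in W_a$. If $r_2<0$, approximating $\sigma$ from $W_b$ shows in the same way that $\sigma^u\in W_b$.

Now apply Lemma 7 with $p=\varepsilon\varphi_1$, $p'=-\varepsilon\varphi_1$, and $F_1,F_2$ defined as in Step 1. It gives $u\in F$ with $\sigma^u\in\Sigma$. This contradicts the minimality of $\sigma$, and proves (c). ∎

## 6. Proof of Theorem 1 and Theorem 2(1)

Return to the original metric $g$, and let $\gamma$ be any chord. Choose the family $\alpha_{x,y}$ and its bound $\Lambda$, and then choose $\delta$ by Lemma 3. Proposition 12 concerns only chords of length at most $\Lambda$ and the signs of their eigenvalues. So it holds for $g$. Each of its alternatives provides a chord crossing $\gamma$ exactly once. This proves Theorem 2(1).

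By Lemmas 8 and 3, $g$ has a chord with $\lambda_1\le0$. By Lemmas 3 and 4, there is a shortest such chord $\gamma_1$. Apply Proposition 12 to $\gamma=\gamma_1$. Alternative (b) is impossible, so $\lambda_1(\gamma_1)\le0\le\lambda_2(\gamma_1)$. If (c) holds, take $\gamma_2=\sigma$, and Theorem 1 follows.

Suppose (a) holds. For $x\in\overline I$, let $\sigma_x$ be the chord starting at $x$, so that $\sigma_a$ and $\sigma_b$ both have image $\gamma_1$. Normal geodesics depend smoothly on their starting point, and chords return to $\partial D$ transversally. Hence $\sigma_x$ depends smoothly on $x$. By the first variation formula, its length is constant. Its other endpoint moves in $\overline{I'}$ from $b$ to $a$, and therefore covers $\overline{I'}$. Thus $D$ is Zoll.

Differentiating in $x$ gives an eigenfunction with eigenvalue zero on each $\sigma_x$. On $\gamma_1$ this eigenfunction has exactly one zero, because the nearby $\sigma_x$ cross $\gamma_1$ once. Hence $\lambda_2(\gamma_1)=0$. The eigenvalues are simple and continuous in $x$, so $\lambda_2(\sigma_x)=0$ for all $x$. Take $\gamma_2=\sigma_x$ for any $x\in I$. ∎

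## 7. Proof of Theorem 2(2)

By Lemma 3 with $\Lambda=L(\gamma)$, we may use a metric $g_\delta$. Keep the notation $a,b,I,I'$, and choose the normal of $\gamma$ pointing toward $I$. Fix $2\le j\le m-1$, and let $V$ be the span of the first $j+1$ eigenfunctions of $\gamma$.

Since $\lambda_{j+1}<0$, formula (1) gives $\varepsilon_0>0$ such that $L(\gamma^u)<L(\gamma)$ for all $u\in V$ with $0<|u|\le\varepsilon_0$. Mark $\gamma^u$ at its endpoint near $a$, and follow this endpoint along the flow.

Call $t\in(0,T(\gamma^u))$ **regular** if $\gamma^u_t$ is transverse to $\gamma$. At a regular time, put $z(u,t)=z(\gamma^u_t,\gamma)$. Put $\nu(u,t)=+1$ or $-1$ according as the marked endpoint lies in $I$ or $I'$.

We always have $z(u,t)\le j$. If $\gamma^u$ is transverse to $\gamma$, this follows from Sturm's theorem and (F3). Such $u$ are dense, by Sard's theorem applied to $u/\varphi_1$, so the general case follows by continuity.

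Let $\mathbf e_0,\dots,\mathbf e_j$ be the standard basis of $\mathbb R^{j+1}$. For $N>0$, define
$$Y_N(u)=\int_0^{\min(N,T(\gamma^u))}L(\gamma^u_t)\,\nu(u,t)\,\mathbf e_{z(u,t)}\,dt .$$

**$Y_N$ is continuous.** Extend the integrand by zero after the extinction time. At a regular time of $u$, it is continuous at $u$. The same holds at a time $t>T(\gamma^u)$: the length of $\gamma^u_s$ tends to zero as $s\uparrow T(\gamma^u)$, so nearby flows are arbitrarily short or extinct by time $t$. The remaining times are countable, and dominated convergence applies.

**$Y_N$ never vanishes.** By (F3), the regular times with a given value of $z$ form an interval free of tangencies. On this interval $\nu$ is constant. So the $\mathbf e_i$-component of $Y_N(u)$ is nonzero exactly when $z(u,t)=i$ at some regular time $t<N$, and its sign is then $\nu(u,t)$.

**$Y_N/|Y_N|$ has odd degree on the sphere $|u|=\varepsilon_0$.** For a unit vector $u\in V$, let $w(t)=e^{-t\mathcal L}u$, and put
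$$Y_N^0(u)=L(\gamma)\int_0^N\operatorname{sign}\big(w(t)(a)\big)\,\mathbf e_{\#\{w(t)=0\}}\,dt.$$
By the same arguments, $Y_N^0$ is continuous and nowhere zero. It is odd, so its normalization has odd degree by Borsuk's theorem.

Let $\varepsilon_n\downarrow0$, and let $u_n\to u$ be unit vectors. By (F1), the flow of $\gamma^{\varepsilon_nu_n}$ is, for large $n$, a graph on $[0,N]$ that tends smoothly to $\gamma$. By (2), its graph function divided by $\varepsilon_n$ solves a linear equation whose coefficients tend smoothly to those of $w_t=-\mathcal Lw$. This quotient therefore converges to $w$ in $C^1$. Dominated convergence gives $Y_N(\varepsilon_nu_n)\to Y_N^0(u)$.

Thus $(\varepsilon,u)\mapsto Y_N(\varepsilon u)$ extends continuously to $\varepsilon=0$ and is a nowhere zero homotopy to $Y_N^0$. This proves the claim about the degree.

**Construction of the chords.** Fix a sign $\pm$. For every integer $N\ge1$, there is $u_N$ with $|u_N|=\varepsilon_0$ such that $Y_N(u_N)$ is a positive multiple of $\pm\mathbf e_j$. Then $z=j$ and $\nu=\pm1$ at all regular times of $u_N$ before $N$.

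Let $u$ be a subsequential limit of the $u_N$. By (F1), $z(u,t)=j$ and $\nu(u,t)=\pm1$ at every regular time of $u$. By (F3), all times in $(0,T(\gamma^u))$ are regular.

If $T(\gamma^u)$ were finite, the double would shrink to a round point lying on $\gamma$. Shortly before extinction it would meet the doubled $\gamma$ in exactly two points, giving $z=1<j$. Hence $T(\gamma^u)=\infty$.

Let $\sigma_\pm$ be a marked limit chord. It is shorter than $\gamma$, hence distinct from $\gamma$ and transverse to it. So it meets $\gamma$ in exactly $j$ points. The marked endpoint of $\sigma_+$ lies in $I$, and that of $\sigma_-$ lies in $I'$.

Finally, we show that $\sigma_+$ and $\sigma_-$ differ as unmarked chords. Starting from its marked endpoint, a graph meets the crossing points in their order along $\gamma$ from $a$ to $b$. This property persists along an isotopy of embedded arcs transverse to $\gamma$, and passes to a transverse limit. Since $j\ge2$, it can hold for only one of the two markings of an arc. Therefore $\sigma_+\ne\sigma_-$. ∎

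For $m\ge2$, counting $\gamma$, the chord from part (1), and the chords from part (2) gives at least $1+1+2(m-2)=2m-2$ chords.

## 8. Sharpness

For $m\ge2$, take the half-ellipsoid
$$D=\{x^2+y^2+m^2z^2=1,\ y\ge0\}.$$
Its boundary is a geodesic, so (H) holds. Parametrize it by $(\cos\beta\cos\theta,\cos\beta\sin\theta,m^{-1}\sin\beta)$ with $0\le\theta\le\pi$. The metric is
$$h(\beta)^2d\beta^2+\cos^2\!\beta\,d\theta^2,\qquad h^2=m^{-2}+(1-m^{-2})\sin^2\beta .$$

The half-equator $\beta=0$ is a chord of length $\pi$, along which $K=m^2$. Its eigenvalues are $n^2-m^2$ for $n\ge0$, so its index is $m$. The only chord lying on a meridian is $D\cap\{x=0\}$.

On every geodesic of the ellipsoid other than the equator and the meridians, Clairaut's relation shows that $\theta$ is strictly monotone and that $\beta$ oscillates between $\pm\beta_0$, where $0<\beta_0<\pi/2$. Between consecutive extrema of $\beta$, the angle $\theta$ advances by
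$$\Delta(\beta_0)=\int_{-\beta_0}^{\beta_0}\frac{h(\beta)\cos\beta_0\,d\beta}{\cos\beta\sqrt{\cos^2\beta-\cos^2\beta_0}}
=\int_{-\pi/2}^{\pi/2}h\big(\arctan(\tan\beta_0\sin\omega)\big)\,d\omega .$$
Since $h$ increases strictly with $|\beta|$, the function $\Delta$ is an increasing bijection from $(0,\pi/2)$ onto $(\pi/m,\pi)$.

Such a geodesic gives a chord exactly when $\beta$ has extrema at $\theta=0$ and $\theta=\pi$. This requires $\Delta=\pi/j$ for an integer $j$ with $2\le j\le m-1$. Each such $j$ determines $\beta_0$ and gives exactly two chords, starting at $\beta=\pm\beta_0$. So $D$ has exactly $2+2(m-2)=2m-2$ chords. This completes the proof of Theorem 2. ∎
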